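\documentclass{amsart}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\Fr{\mathrm{Fr}}
\def\End{\mathrm{End}}
\def\Gal{\mathrm{Gal}}
\def\Norm{\mathrm{Norm}}
\def\ord{\mathrm{ord}}
\def\length{\mathrm{length}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Relations between Frobenius eigenvalues]{Multiplicative relations between Frobenius eigenvalues in dimension at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zarhin's classification of the abelian varieties of dimension at most three over finite fields whose Frobenius eigenvalues satisfy a nontrivial multiplicative relation. The proof compares the signs of the $p$-adic valuations of the terms of a single relation. It treats simple and non-simple varieties together, and it uses neither Honda--Tate theory nor lifting to characteristic zero.
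\end{abstract}

\maketitle

\section{Introduction}

Multiplicative relations between the Frobenius eigenvalues of an abelian variety over a finite field determine whether its powers carry Tate classes that do not come from divisors \cite{ZK3,LZ,ZEssen}. They also determine its Frobenius torus \cite{Serre} and the distribution of its Frobenius traces \cite{ABS}. In dimension at most three the nontrivial relations were classified by Zarhin \cite{Z}. The purpose of this note is to prove his theorem directly.

Let $X$ be an abelian variety of positive dimension over a field $k$ of characteristic $p$ with $q$ elements. Denote by $\End^0(X)$ its algebra of $k$-endomorphisms $\End(X)\otimes\Q$, by $\Fr_X$ its Frobenius endomorphism, and by $R_X\subset\C^*$ the set of eigenvalues of $\Fr_X$. Following \cite{Z}, we call $k$ {\sl sufficiently large} with respect to $X$ if the multiplicative group $\Gamma$ generated by $R_X$ is torsion-free. In that case $X$ is called {\sl neat} if every function $e:R_X\to\Z$ with
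\begin{equation}\label{relation}
\prod_{\alpha\in R_X}\left(q^{-1}\alpha^2\right)^{e(\alpha)}=1
\end{equation}
satisfies $e(\alpha)=e(q/\alpha)$ for all $\alpha\in R_X$. Functions with this symmetry always satisfy \eqref{relation}; they are the trivial relations.

\begin{thm}[Zarhin {\cite[Th. 1.1]{Z}}]\label{main}
Let $1\le\dim(X)\le3$, and let $k$ be sufficiently large with respect to $X$. For $X$ to be non-neat it is necessary and sufficient that the following three conditions hold.
\begin{itemize}
\item[(i)] The variety $X$ is absolutely simple, every endomorphism of $X_{\bar k}$ is defined over $k$, and $\End^0(X)=\Q[\Fr_X]$ is a CM-field of degree $6$.
\item[(ii)] There is an imaginary quadratic field $B\subset\End^0(X)$ such that
$$\Norm_{\End^0(X)/B}\left(q^{-1}\Fr_X^2\right)=1.$$
\item[(iii)] The variety $X$ is almost ordinary: its Newton slopes are $0$, $1/2$ and $1$, and the slope $1/2$ has length $2$.
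\end{itemize}
\end{thm}

Such threefolds exist; see \cite[Sect. 4]{ZEssen} for examples due to Lenstra, and also \cite[Sect. 7]{Z}.

The proof in \cite{Z} starts from an earlier classification \cite[Th. 3.5]{ZEssen}, which leaves two cases: simple threefolds, and products of a simple surface with an elliptic curve. The products are excluded by lifting the surface to characteristic zero and applying the theory of complex multiplication. In the simple case the Newton polygon is found with the help of theorems from \cite{LZ} and \cite{ZK3}.

The closest later work is that of Dupuy, Kedlaya and Zureick-Brown \cite{DKZ} and of Arango-Pi\~neros, Frengley and Vemulapalli \cite{AFV}. The first paper studies absolutely simple varieties through the Galois representation spanned by the vectors of $p$-adic valuations of the eigenvalues, and obtains short proofs of theorems of Tankeev and Lenstra--Zarhin. The second determines the possible Galois groups, Newton polygons and ranks of $\Gamma$ for surfaces and {\sl simple} threefolds, using tables of groups of signed permutations. Non-simple threefolds are included in \cite{ABS}, which relies in part on Zarhin's results. Relations involving factors of small dimension also occur in recent work on the Tate conjecture \cite{Li}.

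Our three lemmas are standard, and we include their proofs. In particular, the detection of relations by $p$-adic valuations (Lemma \ref{kronecker}) is the starting point of \cite[Sect. 3]{DKZ} and goes back at least to \cite{Serre}. The passage from a relation to an imaginary quadratic field is also not new; compare \cite[Th. 3.6]{LZ}. What we add is the sign argument of Proposition \ref{triple}. It applies to an arbitrary $X$ of dimension at most three and yields the shape of the relation and the Newton polygon at the same time. Simplicity is then {\sl deduced} from the relation, by means of one element of a decomposition group. Thus no isogeny decomposition, computation of ranks or list of Galois groups is needed. The only results about abelian varieties that we quote are Weil's theorems on the Tate module and Manin's theorem on the Dieudonn\'e module, stated below.

Section \ref{eigen} fixes the notation and contains two of the lemmas. Section \ref{newton} treats Newton polygons, and Theorem \ref{main} is proved in Section \ref{proofmain}.

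\section{Eigenvalues and valuations}\label{eigen}

From now on $k$ is sufficiently large with respect to $X$, and $g=\dim(X)$. Fix a prime $\ell\ne p$ and let $V_\ell$ be the rational Tate module of $X$, of dimension $2g$ over $\Q_\ell$. We use the following theorems of Weil \cite[Sect. 19 and 21]{Mumford}.

\begin{itemize}
\item The characteristic polynomial $P_X(t)$ of $\Fr_X$ on $V_\ell$ lies in $\Z[t]$ and annihilates $\Fr_X$. Its complex roots have absolute value $\sqrt q$.
\item For every finite extension $\kappa/k$, the ring $\End(X_\kappa)$ is torsion-free and the map $\End(X_\kappa)\otimes\Q_\ell\to\End(V_\ell)$ is injective.
\end{itemize}

Thus $R_X$ is the set of roots of $P_X$. Let $m(\alpha)$ be the multiplicity of $\alpha\in R_X$. Put $L=\Q(R_X)\subset\C$ and $G=\Gal(L/\Q)$, and let $\iota\in G$ be complex conjugation. Since $\iota\alpha=q/\alpha$, the number $q/\alpha$ is a root of the same multiplicity as $\alpha$. Both are algebraic integers, so $\alpha$ is a unit at every finite place not above $p$.

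The set
$$R_X'=\{q^{-1}\alpha^2\mid\alpha\in R_X\}$$
generates a $G$-stable subgroup $\Gamma'$ of $\Gamma$, which lies on the unit circle. Since $-1\notin\Gamma$, the map $\alpha\mapsto q^{-1}\alpha^2$ is a {\sl bijection} $R_X\to R_X'$. It commutes with $G$, and it carries the involution $\alpha\mapsto q/\alpha$ to $\beta\mapsto\beta^{-1}$.

Let $S$ be the set of valuations $v:L^*\to\Q$ above $p$, normalized by $v(q)=1$.

\begin{lem}\label{kronecker}
If $\gamma,\delta\in\Gamma'$ and $v(\gamma)=v(\delta)$ for all $v\in S$, then $\gamma=\delta$.
\end{lem}

\begin{proof}
The quotient $\gamma/\delta$ is a unit at every finite place, and all its conjugates have absolute value $1$. By Kronecker's theorem it is a root of unity. Since $\Gamma$ is torsion-free, it equals $1$.
\end{proof}

\begin{lem}\label{endo}
Suppose that $P_X$ is irreducible over $\Q$ and has no real roots. Then $X$ is absolutely simple, every endomorphism of $X_{\bar k}$ is defined over $k$, and $\End^0(X)=\Q[\Fr_X]$ is a CM-field of degree $2g$.
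\end{lem}

\begin{proof}
For $\alpha\in R_X$, the algebra $E=\Q[\Fr_X]\cong\Q(\alpha)$ is a field of degree $2g$. It is a totally imaginary quadratic extension of the totally real field $\Q(\alpha+q/\alpha)$.

Let $\kappa/k$ have degree $d$. The $2g$ eigenvalues $\alpha^d$ of $\Fr_X^d$ are distinct because $\Gamma$ is torsion-free. So the centralizer of $\Fr_X^d$ in $\End(V_\ell)$ has dimension $2g$. It contains $\End(X_\kappa)\otimes\Q_\ell$, whence $\End^0(X_\kappa)=E$. Therefore $\End^0(X_{\bar k})=E$ is a field, and $X$ is absolutely simple. Every endomorphism of $X_{\bar k}$ has a nonzero multiple in $\Z[\Fr_X]$, so it is Galois invariant, that is, defined over $k$.
\end{proof}

\section{Newton polygons}\label{newton}

Let $v\in S$. The {\sl slopes} of $X$ are the numbers $v(\alpha)$ with $\alpha\in R_X$, and the {\sl length} of a slope $c$ is
$$\length(c)=\sum_{v(\alpha)=c}m(\alpha).$$
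Since $G$ is transitive on $S$, the slopes and their lengths do not depend on $v$. The slopes lie in $[0,1]$, their lengths add up to $2g$, and $\length(c)=\length(1-c)$. Note that
$$v(q^{-1}\alpha^2)=2v(\alpha)-1.$$

We write $G_v=\{\sigma\in G\mid v\circ\sigma=v\}=\Gal(L_v/\Q_p)$ for the decomposition group. The next lemma is the integrality condition familiar from Tate's formula for local invariants \cite[Th. 1]{Tate}, but it can be read off the Dieudonn\'e module.

\begin{lem}\label{integral}
If $A\subset R_X$ is stable under $G_v$, then $\sum_{\alpha\in A}m(\alpha)v(\alpha)\in\Z$.
\end{lem}

\begin{proof}
Write $q=p^a$. Let $K_0$ be the unramified extension of $\Q_p$ of degree $a$, with Frobenius automorphism $\varphi$. The rational Dieudonn\'e module of $X$ is a $2g$-dimensional $K_0$-vector space with a $\varphi$-semilinear bijection $F$. By Manin's theorem \cite[Ch. V, Sect. 2]{Demazure}, the linear map $F^a$ has characteristic polynomial $P_X$.

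The polynomial $f(t)=\prod_{\alpha\in A}(t-\alpha)^{m(\alpha)}$ lies in $\Q_p[t]$ and is prime to $P_X/f$. Hence $N=\ker f(F^a)$ is stable under $F$, and $F^a$ has characteristic polynomial $f$ on $N$. If $C$ is the matrix of $F$ in a basis of $N$, then that of $F^a$ is $C\varphi(C)\cdots\varphi^{a-1}(C)$. Taking determinants, we get $\ord_p f(0)=a\cdot\ord_p\det C$. So $v(f(0))=\ord_p\det C$ is an integer.
\end{proof}

\begin{cor}\label{slopes}
Suppose that $g\le3$.
\begin{itemize}
\item[(a)] Either all slopes lie in $\{0,1/2,1\}$, or the set of slopes is $\{c,1-c\}$ with $0<c<1/2$. In both cases the nonzero numbers $v(\beta)$, for $v\in S$ and $\beta\in R_X'$, all have the same absolute value.
\item[(b)] If $\alpha$ is a simple root of $P_X$ and $v(\alpha)=1/2$, then some element of $G_v$ moves $\alpha$.
\end{itemize}
\end{cor}

\begin{proof}
(a) If some slope lies outside $\{0,1/2,1\}$, then there is a slope $c$ with $0<c<1/2$. By Lemma \ref{integral}, applied to the roots of valuation $c$, the number $c\cdot\length(c)$ is a positive integer. Hence $\length(c)=\length(1-c)\ge3$, which leaves no room for other slopes.

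(b) Otherwise Lemma \ref{integral} would apply to $A=\{\alpha\}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

\begin{prop}\label{triple}
Suppose that $g\le3$ and $X$ is not neat. Then $g=3$, and $P_X$ has six distinct roots. They can be labelled $\alpha_i,\ q/\alpha_i$ $(i=1,2,3)$ so that the numbers $\beta_i=q^{-1}\alpha_i^2$ satisfy
$$\beta_1\beta_2\beta_3=1.$$
Moreover, $X$ is almost ordinary, and $\{v(\beta_1),v(\beta_2),v(\beta_3)\}=\{-1,0,1\}$ for every $v\in S$.
\end{prop}

\begin{proof}
Choose a nontrivial relation \eqref{relation}. Let $\alpha_1,\dots,\alpha_n$ be the roots for which $e_i=e(\alpha_i)-e(q/\alpha_i)$ is positive, ordered so that $e_1\ge\dots\ge e_n$, and put $\beta_i=q^{-1}\alpha_i^2$. The $2n$ roots $\alpha_i,\ q/\alpha_i$ are distinct. Hence $1\le n\le g\le3$, and the $2n$ numbers $\beta_i^{\pm1}$ are distinct. The relation reads $\prod_i\beta_i^{e_i}=1$, so
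\begin{equation}\label{linear}
e_1v(\beta_1)+\dots+e_nv(\beta_n)=0\qquad\text{for all }v\in S.
\end{equation}

We claim that for each $v$ {\sl at most two terms of \eqref{linear} are nonzero}. Suppose not. Then $n=3$, the $\alpha_i$ and $q/\alpha_i$ exhaust $R_X$, and $1/2$ is not a slope. So for {\sl every} $v$ the three numbers $v(\beta_i)$ are nonzero, and they have the same absolute value by Corollary \ref{slopes}(a). If $v(\beta_2)=-v(\beta_3)$, then \eqref{linear} gives $e_1=e_2-e_3<e_2$, contrary to our ordering. Thus $v(\beta_2)=v(\beta_3)$ for every $v$, and Lemma \ref{kronecker} gives $\beta_2=\beta_3$. This contradiction proves the claim.

Since the $e_i$ are positive, it follows that for each $v$ either all the $v(\beta_i)$ vanish, or exactly two are nonzero and they have opposite signs. In the second case these two cancel, by Corollary \ref{slopes}(a). So $v(\beta_1\cdots\beta_n)=0$ for all $v$, and Lemma \ref{kronecker} gives
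$$\beta_1\cdots\beta_n=1.$$
As the $\beta_i^{\pm1}$ are distinct, this rules out $n=1$ and $n=2$. Hence $n=g=3$, and $P_X$ has six distinct roots.

Finally, $\beta_1\ne1$, so by Lemma \ref{kronecker} there is a $v$ with $v(\beta_1)\ne0$. For this $v$ exactly one of the $v(\beta_i)$ vanishes. So $1/2$ is a slope of length $2$, and by Corollary \ref{slopes}(a) the other slopes are $0$ and $1$. Therefore, for every $v$, one of the $v(\beta_i)$ is $0$ and the other two are $\pm1$. They have opposite signs because their sum is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $X$ is not neat. Proposition \ref{triple} gives (iii). In its notation put $T=\{\beta_1,\beta_2,\beta_3\}$, so that $R_X'$ is the disjoint union of $T$ and $T^{-1}$.

\smallskip
{\sl Step 1. Every $\sigma\in G$ maps $T$ onto $T$ or onto $T^{-1}$.} The set $\sigma T$ contains exactly one element of each pair $\{\beta_i,\beta_i^{-1}\}$, and the product of its elements is $1$. If we invert exactly one or exactly two elements of $T$, the product becomes $\beta_i^{\pm2}\ne1$ for some $i$. So $\sigma T=T^{\pm1}$.

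Since $\iota T=T^{-1}$, the stabilizer $H$ of $T$ has index $2$ in $G$ and does not contain $\iota$. Its fixed field $B=L^H$ is therefore imaginary quadratic.

\smallskip
{\sl Step 2. The group $H$ is transitive on $T$.} Let $\beta\in T$. By Lemma \ref{kronecker} we can choose $v\in S$ with $v(\beta)\ne0$. By Proposition \ref{triple}, $T=\{\beta,\beta',\beta_0\}$ with $v(\beta')=-v(\beta)$ and $v(\beta_0)=0$. By Corollary \ref{slopes}(b), some $\sigma\in G_v$ moves $\beta_0$.

The automorphism $\sigma$ preserves $v$, and the only elements of $R_X'$ of valuation $0$ are $\beta_0^{\pm1}$. Hence $\sigma\beta_0=\beta_0^{-1}$, and $\sigma T=T^{-1}$ by Step 1. The only element of $T^{-1}$ of valuation $v(\beta)$ is $1/\beta'$, so $\sigma\beta=1/\beta'$. Thus $\iota\sigma$ lies in $H$ and sends $\beta$ to $\beta'$. We have shown that $H$ has no fixed point in the three-element set $T$, so it is transitive.

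\smallskip
{\sl Step 3. Conditions {\rm(i)} and {\rm(ii)} hold.} By Step 2 the set $\{\alpha_1,\alpha_2,\alpha_3\}$ is an $H$-orbit, so $R_X$ is a $G$-orbit. Hence $P_X$ is irreducible. It has no real roots, since $\alpha_i\ne q/\alpha_i$, and Lemma \ref{endo} gives (i).

Identify $\End^0(X)$ with $\Q(\alpha_1)$ by $\Fr_X\mapsto\alpha_1$. An element of $G$ that fixes $\alpha_1$ also fixes $\beta_1$, so it lies in $H$ by Step 1. This means that $B\subset\Q(\alpha_1)$. The conjugates of $\alpha_1$ over $B$ are $\alpha_1,\alpha_2,\alpha_3$, and therefore
$$\Norm_{\Q(\alpha_1)/B}\left(q^{-1}\alpha_1^2\right)=\beta_1\beta_2\beta_3=1.$$
This is (ii).

\smallskip
Conversely, suppose that (i) and (ii) hold. Let $\tau_1,\tau_2,\tau_3:\End^0(X)\hookrightarrow\C$ be the extensions of a fixed embedding of $B$, and put $\alpha_i=\tau_i(\Fr_X)\in R_X$. The conjugate embedding $\bar\tau_1$ differs from each $\tau_i$ on $B$. Since $\Fr_X$ generates $\End^0(X)$, the four roots $\alpha_1,\alpha_2,\alpha_3$ and $q/\alpha_1=\bar\tau_1(\Fr_X)$ are distinct. By (ii), the characteristic function $e$ of $\{\alpha_1,\alpha_2,\alpha_3\}$ satisfies \eqref{relation}, while $e(\alpha_1)\ne e(q/\alpha_1)$. So $X$ is not neat.
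\end{proof}

\begin{rem}
Step 2 gives a little more. The element $\sigma\in G_v$ is nontrivial on $B$, so $p$ does not split in $B$. The element $\iota\sigma$ acts on $T$ as a transposition, and $H$ acts on $T$ faithfully and transitively. Hence $H\cong S_3$ and $G=H\times\langle\iota\rangle\cong S_3\times\Z/2\Z$. This recovers the observation in \cite[Sect. 1]{Z} that the totally real cubic subfield of $\End^0(X)$ is not Galois over $\Q$; compare \cite[Lemmas 6.3 and 6.4]{AFV}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ABS} S. Arango-Pi\~neros, D. Bhamidipati, S. Sankar, {\em Frobenius distributions of low dimensional abelian varieties over finite fields}. arXiv:2306.02237.

\bibitem{AFV} S. Arango-Pi\~neros, S. Frengley, S. Vemulapalli, {\em Galois groups of low dimensional abelian varieties over finite fields}. arXiv:2412.03358.

\bibitem{Demazure} M. Demazure, {\em Lectures on $p$-divisible groups}. Lecture Notes in Math. {\bf 302}, Springer, 1972.

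\bibitem{DKZ} T. Dupuy, K. S. Kedlaya, D. Zureick-Brown, {\em Angle ranks of abelian varieties}. arXiv:2112.02455.

\bibitem{LZ} H. W. Lenstra, Jr., Yu. G. Zarhin, {\em The Tate conjecture for almost ordinary abelian varieties over finite fields}. In: Advances in Number Theory (Kingston, 1991), Oxford Univ. Press, 1993, 179--194.

\bibitem{Li} N. Li, {\em The Tate conjecture for abelian fivefolds over finite fields}. arXiv:2609.06265.

\bibitem{Mumford} D. Mumford, {\em Abelian varieties}, 2nd edition. Oxford Univ. Press, 1974.

\bibitem{Serre} J.-P. Serre, {\em Lettres \`a Ken Ribet du 1/1/1981 et du 29/1/1981}. In: \OE uvres IV, no. 133, Springer, 2000.

\bibitem{Tate} J. Tate, {\em Classes d'isog\'enie des vari\'et\'es ab\'eliennes sur un corps fini (d'apr\`es T. Honda)}. S\'eminaire Bourbaki, exp. 352, Lecture Notes in Math. {\bf 179}, Springer, 1971, 95--110.

\bibitem{ZK3} Yu. G. Zarhin, {\em Abelian varieties of K3 type}. In: S\'eminaire de Th\'eorie des Nombres, Paris 1990--91, Progr. Math. {\bf 108}, Birkh\"auser, 1993, 263--279.

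\bibitem{ZEssen} Yu. G. Zarhin, {\em The Tate conjecture for non-simple abelian varieties over finite fields}. In: Algebra and Number Theory (Essen, 1992), de Gruyter, 1994, 267--296.

\bibitem{Z} Yu. G. Zarhin, {\em Eigenvalues of Frobenius endomorphisms of abelian varieties of low dimension}. J. Pure Appl. Algebra {\bf 219} (2015), 2076--2098; arXiv:1312.0377.

\end{thebibliography}

\end{document}
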